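\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Ls}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\ls}[2]{\big(\frac{#1}{#2}\big)}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\par}

\title{Legendre polynomials with small values modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p>3$ be a prime and let $P_n(t)$ be the $n$th Legendre polynomial. Z.H. Sun proved that each value of $P_{[p/4]}$ on $\F_p$ is congruent to the character sum of a cubic, and hence to an integer of size at most $2\sqrt p$. For large $p$ we determine all congruences of this kind. Fix $k$, and let $N$ be a set of $k$ degrees between $1$ and $\frac{p-1}2$. We show that some combination of the $P_n$ $(n\in N)$ with nonzero coefficients has all its values congruent to integers of size at most $\delta_k\sqrt p\,(\log p)^{1/6}$ if and only if $N$ is a union of sets $\{[rp/d]:1\le r\le d/2,\ (r,d)=1\}$ with $p\equiv\pm1\pmod d$. Every such combination is given by explicit character sums. In particular, for $1\le n\le\frac{p-1}2$, all values of $P_n$ are congruent to Frobenius traces of elliptic curves exactly when $n=[p/2],[p/3],[p/4]$ or $[p/6]$.

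\smallskip\noindent MSC: Primary 11A07, Secondary 33C45, 11T24, 11G20

\noindent Keywords: Legendre polynomial; congruence; character sum; trace of Frobenius
\end{abstract}

\section*{1. Introduction}

Let $p>3$ be a prime, let $\ls ap$ be the Legendre symbol, and write $[x]$ for the integer part of $x$. The Legendre polynomials are defined by $(1-2tu+u^2)^{-1/2}=\sum_{n\ge0}P_n(t)u^n$. The main theorem of Z.H. Sun [S2, Theorem 2.1] gives, for all $t\in\F_p$,
\[
P_{[\frac p4]}(t)\equiv-\Ls6p\sum_{x=0}^{p-1}\Ls{x^3-\frac32(3t+5)x+9t+7}p\pmod p.\tag{1.1}
\]
Sun found congruences of the same shape for $P_{[p/2]}$, $P_{[p/6]}$ and $P_{[p/3]}$ in [S1], [S3] and [S4]. They are related to the formulas of Brillhart and Morton [BM] for Hasse invariants. Later work has studied the zeros of such polynomials (Karl and Morton [KM]) and the associated binomial sums modulo $p^2$ and $p^3$ at points with complex multiplication (Beukers [B], Sun and Ye [SY]). We know of no earlier result that decides which degrees admit a congruence like (1.1).

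In this paper we treat all degrees $n<p$ at once. As $P_{p-1-n}\equiv P_n\pmod p$, we may suppose $n\le\frac{p-1}2$. The right side of (1.1) is an integer of size at most $2\sqrt p$. We retain only this feature, and assume nothing about the origin of the integer or its dependence on $t$.

For $d\ge2$ with $p\equiv\pm1\pmod d$ put
\[
N_d=\big\{[rp/d]:\ 1\le r\le d/2,\ (r,d)=1\big\},\qquad K_d=\Q(\cos(2\pi/d)).
\]
In Section 2 we define a character sum $\tau_d(t)\in K_d$, with all conjugates of size at most $2\sqrt p$, such that
\[
\sum_{n\in N_d}P_n(t)\equiv\Tr_{K_d/\Q}\tau_d(t)\pmod p.\tag{1.2}
\]
The case $d=4$ is (1.1). For $p\equiv\pm1\pmod5$, the case $d=5$ reads
\[
P_{[\frac p5]}(t)+P_{[\frac{2p}5]}(t)\equiv-1-\sum_{x=0}^{p-1}\Ls{(x-2)(x^5-5x^3+5x-2t)}p\pmod p.\tag{1.3}
\]
This direction is elementary and its ingredients are known. The $\tau_d$ are Legendre and Soto-Andrade sums (see Kable [Ka]), and curves like the one in (1.3) go back to Tautz, Top and Verberkmoes [TTV].

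Our main result, Theorem 5.1, says that there are no other congruences. Fix $k$ and let $p$ be large. Let $N\subset\{1,\dots,\frac{p-1}2\}$ have $k$ elements, let $a_0$ and $a_n$ $(n\in N)$ be integers with $p\nmid a_n$ for $n\in N$, and suppose that $f:\F_p\to\Z$ satisfies
\[
f(t)\equiv a_0+\sum_{n\in N}a_nP_n(t)\pmod p,\qquad|f(t)|\le\delta_k\sqrt p\,(\log p)^{1/6}\qquad(t\in\F_p),\tag{1.4}
\]
where $\delta_k>0$ is a suitable constant. Then
\[
N=\bigcup_{d\in\mathcal D}N_d\qquad\text{and}\qquad f(t)=b+\sum_{d\in\mathcal D}\Tr_{K_d/\Q}\big(\beta_d\tau_d(t)\big)\tag{1.5}
\]
for some set $\mathcal D$, some $b\in\Z$ and some $\beta_d\in K_d$. The case $k=1$ turns Sun's theorem into an equivalence: for large $p$ and $1\le n\le\frac{p-1}2$,
\[
\begin{gathered}
\text{every $P_n(t)$ is congruent to an integer in $[-2\sqrt p,2\sqrt p]$}\\
\iff n\in\big\{[p/2],[p/3],[p/4],[p/6]\big\}.
\end{gathered}\tag{1.6}
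\]

For the proof we expand $f$ in the spherical functions of a sphere over $\F_p$. A random walk shows that the coefficients have $\ell^1$ norm $p^{o(1)}$ (Lemma 4.1). The independence of the spherical functions then concentrates the coefficients on a small set (Lemma 4.2). Section 5 makes this approximate information exact. The passage from integrality and a small $\ell^1$ norm to periodicity is in the spirit of Cohen's idempotent theorem (see [GS]), although we do not use that theorem.

\section*{2. Congruences for $P_{[rp/d]}(t)\pmod p$}

Throughout, $h=\frac{p-1}2$. For $\eps=\pm1$ let $T_\eps$ be the subgroup of order $p-\eps$ of $\F_{p^2}^*$, and let $\rho=\rho_\eps$ be its quadratic character. We have $T_1\cap T_{-1}=\{\pm1\}$. Each $x\in\F_p$ equals $u+u^{-1}$ for exactly $1+\eps\ls{x^2-4}p$ elements $u\in T_\eps$.

Fix a prime $\fp$ above $p$ in the field of $(p^2-1)$th roots of unity. It is unramified, and we identify its residue field with $\F_{p^2}$. Let $\omega$ be the character of $\F_{p^2}^*$ with $\omega(u)\equiv u\pmod\fp$. For $t\in\F_p$ and a character $\chi$ of $T_\eps$ put
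\[
L_t(u)=\Ls{u+u^{-1}-2t}p,\qquad\phi_\chi(t)=-\eps\sum_{u\in T_\eps}\chi(u)L_t(u).
\]
Euler's criterion and $u^p=u^\eps$ give
\[
L_1(u)=\eps\rho(u)\quad(u\ne1),\qquad L_{-1}(u)=\rho(u)\quad(u\ne-1).\tag{2.1}
\]
We shall also use the standard identity
\[
\sum_{y\in\F_p}\Ls{(x-y)(x'-y)}p=p\mathbf 1_{x=x'}-1.\tag{2.2}
\]

\st{Lemma 2.1} \emph{We have $P_{p-1-n}\equiv P_n\pmod p$ for $0\le n<p$, and}
\[
(u+u^{-1}-2t)^h\equiv\sum_{|j|\le h}P_{h-|j|}(t)u^j\pmod p.
\]
\emph{Modulo $p$, the functions $P_0,\dots,P_h$ on $\F_p$ are linearly independent.}

\pf The series $(1-2tu+u^2)^{1/2}$ lies in $1+u\Z[\frac12,t][[u]]$, so its $p$th power is $1$ modulo $(p,u^p)$. Hence $(1-2tu+u^2)^h\equiv\sum_{n<p}P_n(t)u^n\pmod p$. The left side is palindromic of degree $p-1$, which gives both congruences. For $n\le h$ the leading coefficient $2^{-n}\binom{2n}n$ of $P_n$ is prime to $p$, which gives the independence.\done

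\st{Lemma 2.2} \emph{Let $\chi\ne\rho$ be a character of $T_\eps$.}

(i) \emph{The function $\phi_\chi=\phi_{\bar\chi}$ is real, $\sum_t\phi_\chi(t)=0$, $\phi_\chi(1)=1$ and $\phi_\chi(-t)=\chi(-1)\ls{-1}p\phi_\chi(t)$. The trivial characters of $T_1$ and $T_{-1}$ give the same function.}

(ii) \emph{We have $|\phi_\chi(t)|\le2\sqrt p$.}

(iii) \emph{If $\chi=\omega^j|T_\eps$ with $0\le j<\frac{p-\eps}2$, then $\phi_\chi(t)\equiv P_{h-j}(t)\pmod\fp$.}

\pf For (i) use (2.1), the substitutions $u\mapsto u^{-1}$ and $u\mapsto-u$, and $\sum_tL_t(u)=0$. Both trivial characters give $-\sum_x\ls{(x^2-4)(x-2t)}p$. Part (ii) is the bound of Weil and Katz [K2]; it also follows from the sheaf constructed in Lemma 3.3. For (iii) insert Lemma 2.1. In $\F_{p^2}$ the sum $\sum_{u\in T_\eps}u^i$ is $-\eps$ if $p-\eps$ divides $i$, and $0$ otherwise. So only the term $u^{-j}$ contributes.\done

\medskip
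Let $d\ge2$ and $p\equiv\eps\pmod d$, with $\eps=1$ if $d=2$. We define
\[
\tau_d=\phi_{\rho\psi},\qquad\text{where}\quad\psi=\omega^{(p-\eps)/d}|T_\eps.
\]

\st{Theorem 2.1} \emph{The number $\tau_d(t)$ is an algebraic integer of $K_d$. Its conjugates have absolute value at most $2\sqrt p$ and are congruent modulo $\fp$ to the numbers $P_n(t)$, $n\in N_d$. In particular {\rm(1.2)} holds.}

\pf As $\psi$ has order $d$, the number $\tau_d(t)$ is a real integer of the $d$th cyclotomic field. Its conjugates are $\phi_{\rho\psi^{-r}}(t)$ with $1\le r\le d/2$ and $(r,d)=1$. Here $\rho\psi^{-r}=\omega^j$ with $j=\frac{p-\eps}2-\frac{r(p-\eps)}d$, and $h-j=[rp/d]$. Now apply Lemma 2.2.\done

\st{Corollary 2.1} \emph{For $m\ge1$ let $D_m$ be the polynomial with $D_m(u+u^{-1})=u^m+u^{-m}$. Then}
\[
\sum_{x=0}^{p-1}\Ls{(x-2)(D_m(x)-2t)}p\equiv-\frac{1-(-1)^m}2-\sum_d\sum_{n\in N_d}P_n(t)\pmod p.
\]
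\emph{Here $d\ge3$ and $p\equiv\pm1\pmod d$. For odd $m$ we require $d\mid m$, and for even $m$ we require $d\mid2m$ and $d\nmid m$.}

\pf By (2.1) and Fourier inversion, the left side equals
\[
\frac12\sum_\eps\eps\sum_{u\in T_\eps}\rho(u)L_t(u^m)=-\frac12\sum_\eps\sum_{\chi^m=\rho_\eps}\phi_\chi(t);
\]
note that the two terms with $u=1$ cancel. The character $\chi=\rho$ occurs only for odd $m$, and $\phi_\rho\equiv1+\eps\pmod p$ by Lemma 2.1. Group the other characters by the order $d$ of $\rho\chi$ and apply Theorem 2.1.\done

\st{Remark 2.1} The case $m=5$ is (1.3). The case $m=2$ becomes (1.1) after the substitution $x\mapsto(2x+2)/3$.

\section*{3. Orthogonality and moments of the sums $\phi_\chi$}

From now on $p$ is sufficiently large. Put $U=\F_p\setminus\{\pm1\}$ and $\Xi=\Xi_1\cup\Xi_{-1}$, where
\[
\Xi_1=\{\omega^j|T_1:0\le j<h\},\qquad\Xi_{-1}=\{\omega^j|T_{-1}:1\le j\le h\}.
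\]
Thus $|\Xi|=p-1$. Give $\F_p\times\F_{p^2}$ the bilinear form $(a,z)\cdot(a',z')=aa'+\frac12(zz'^p+z^pz')$. Let $\Gamma$ be its orthogonal group and let $X=\{x:x\cdot x=1\}$.

By Witt's theorem $\Gamma$ is transitive on $X$. The stabilizer of $(1,0)$ is transitive on the elements of $\F_{p^2}$ of given norm. Hence the orbits of $\Gamma$ on $X\times X$ are the sets $x\cdot y=t$. For given $x$, the number $\nu_t$ of $y\in X$ with $x\cdot y=t$ is $p+1$ if $t\in U$, and $1$ if $t=\pm1$. So $|X|=p(p-1)$.

Let $A_t$ be the $0$--$1$ matrix of the relation $x\cdot y=t$. For a function $a$ on $\F_p$ put
\[
A(a)=\sum_ta(t)A_t=\big(a(x\cdot y)\big)_{x,y\in X},\qquad\text{and set}\quad\Phi_\chi(t)=\phi_\chi(t)/\nu_t.
\]
The next lemma is the known description of the spherical functions of the finite upper half plane (see [T] and [Ka]). We prove it in our normalization. As in [S2, Corollary 2.1], Weil's bound turns a congruence into an equality.

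\st{Lemma 3.1} \emph{The space $\mathbb C^X$ is the orthogonal sum of the constants and of spaces $V_\chi$ $(\chi\in\Xi)$ on which $A_t$ acts as $\phi_\chi(t)$. The dimension $m_\chi$ of $V_\chi$ is $p-1$, $p$ or $p+1$, and the projection onto $V_\chi$ is $m_\chi|X|^{-1}A(\Phi_\chi)$.}

\pf The symmetric matrices $A_t$ span the algebra of $\Gamma$-invariant matrices. This algebra is therefore commutative and semisimple, of dimension $p$. We show that $A_t\mapsto\phi_\chi(t)$ is a homomorphism. Since $A_{\pm1}A_t=A_{\pm t}$, Lemma 2.2(i) leaves only the products $A_sA_t$ with $s,t\in U$.

Put $\Delta(r)=(r-st)^2-(1-s^2)(1-t^2)$. Among the $p+1$ elements $z\in\F_{p^2}$ of norm $(1-s^2)(1-t^2)$, exactly $1-\ls{\Delta(r)}p$ satisfy $st+\frac12(z+z^p)=r$. Counting triangles with middle vertex $(1,0)$ therefore gives
\[
A_sA_t=\sum_r\frac{p+1}{\nu_r}\Big(1-\Ls{\Delta(r)}p\Big)A_r
=\sum_r\Big(1-\Ls{\Delta(r)}p\Big)A_r+p\sum_{r=\pm1}\mathbf 1_{s=rt}A_r.\tag{3.1}
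\]

Recall the classical formula
\[
P_n(s)P_n(t)=\frac1\pi\int_0^\pi P_n\big(st+\sqrt{(1-s^2)(1-t^2)}\cos\vartheta\big)\,d\vartheta.
\]
It says that the terms of $P_n(st+\frac12(z+z'))$ having equal degree in $z$ and $z'$ add up to $P_n(s)P_n(t)$ when $zz'=(1-s^2)(1-t^2)$. Take $n\le h$ and $z'=z^p$, and sum over the $p+1$ elements $z$ above. The other terms sum to zero. As $\sum_rP_n(r)\equiv0$, we obtain
\[
\sum_r\Ls{\Delta(r)}pP_n(r)\equiv-P_n(s)P_n(t)\pmod p.
\]
By Lemma 2.1, for $w\in T_\eps$ we also have, in $\F_{p^2}$,
\[
\sum_{u\in T_\eps}L_s(u)L_t(w/u)=-\eps\sum_{|j|\le h}P_{h-|j|}(s)P_{h-|j|}(t)w^j-(1+\eps)\rho(w).
\]
It follows that $p$ divides the integer
\[
D(w)=\sum_{u\in T_\eps}L_s(u)L_t(w/u)-\eps\sum_r\Ls{\Delta(r)}pL_r(w)+(1+\eps)\rho(w).
\]

The sum over $r$ is the character sum of a cubic, so it is $O(\sqrt p)$. The sum over $u$ is a quadratic character sum on a conic. By Weil's bound it is $O(\sqrt p)$ unless $u+u^{-1}-2s$ and $w/u+u/w-2t$ have the same two zeros. This happens only if $w=\pm1$ and $s=wt$, and then the sum is $\ls wpp+O(1)$. Thus $D(w)=\ls wpp$ in that case, and $D(w)=0$ otherwise. Multiplying by $\chi(w)$ and summing over $w$ gives
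\[
\phi_\chi(s)\phi_\chi(t)+\sum_r\Ls{\Delta(r)}p\phi_\chi(r)=p\sum_{r=\pm1}\mathbf 1_{s=rt}\phi_\chi(r).
\]
This agrees with (3.1), so we have a homomorphism.

Next, $u+u^{-1}=v+v^{-1}$ only for $v=u^{\pm1}$. Hence (2.2) gives, for $\chi\in\Xi_\eps$ and $\chi'\in\Xi$,
\[
\sum_t\phi_\chi(t)\phi_{\chi'}(t)+p\sum_{t=\pm1}\phi_\chi(t)\phi_{\chi'}(t)=
\begin{cases}0&\text{if }\chi\ne\chi',\\ p(p-\eps)&\text{if }\chi=\chi'\ne1,\\ p^2-1&\text{if }\chi=\chi'=1.\end{cases}\tag{3.2}
\]
In other words $\sum_t\Phi_\chi(t)\phi_{\chi'}(t)=\mathbf 1_{\chi=\chi'}|X|/m_\chi$, where $m_\chi=p+\eps$ for $\chi\ne1$ and $m_1=p$. Also $\sum_t\Phi_\chi(t)\nu_t=0$. So our homomorphisms, together with $A_t\mapsto\nu_t$, are all $p$ homomorphisms of the algebra, and $m_\chi|X|^{-1}A(\Phi_\chi)$ is the projection onto the common eigenspace $V_\chi$. Its trace is $m_\chi$. The eigenspace of $A_t\mapsto\nu_t$ consists of the constants, since $\sum_tA_t$ has all entries $1$.\done

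\medskip
Thus every $a:\F_p\to\mathbb C$ has a unique expansion $a=\alpha_0+\sum_{\chi\in\Xi}\alpha_\chi\Phi_\chi$. The matrix $|X|^{-1}A(a)$ acts as $\alpha_0$ on the constants and as $\alpha_\chi/m_\chi$ on $V_\chi$. Put $\|a\|_A=\sum_{\chi\in\Xi}|\alpha_\chi|$. We write $\E$ for averages and expectations.

\st{Lemma 3.2} (i) \emph{We have $\alpha_0=\E_{x,y}a(x\cdot y)$ and}
\[
\E_{x,y}|a(x\cdot y)|^2=|\alpha_0|^2+\sum_\chi\frac{|\alpha_\chi|^2}{m_\chi}\ge p^{-2}\|a\|_A^2.
\]

(ii) \emph{For $t\in U$ we have $|a(t)-\alpha_0|\le2p^{-1/2}\|a\|_A$.}

(iii) \emph{If $a(x\cdot y)=\langle u_x,w_y\rangle$ for unit vectors $u_x,w_y$ of a Hilbert space, then $\|a\|_A\le1$.}

\pf For (i) compute the Hilbert--Schmidt norm of $A(a)$, and use Cauchy's inequality with $\sum m_\chi<p^2$. Part (ii) follows from Lemma 2.2(ii). In (iii), $A(a)$ is a product of two matrices of Hilbert--Schmidt norm $|X|^{1/2}$. So its trace norm $|X|(|\alpha_0|+\|a\|_A)$ is at most $|X|$.\done

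\medskip
Put $\theta_\chi=\phi_\chi/\sqrt p$. Let $\Theta_\chi$ $(\chi\in\Xi)$ be independent random variables, each distributed as the trace of a Haar-random element of $SU(2)$. The next lemma follows the method of Deligne and Katz for sums of products; see [FKM] for an account.

\st{Lemma 3.3} \emph{For $\chi_1,\dots,\chi_j\in\Xi$, not necessarily distinct,}
\[
\big|\E_{t\in U}\theta_{\chi_1}(t)\cdots\theta_{\chi_j}(t)-\E\,\Theta_{\chi_1}\cdots\Theta_{\chi_j}\big|\le2^{j+1}p^{-1/2}.
\]

\pf Let $\chi\in\Xi_\eps$. View $T_\eps$ as the group of rational points of a one-dimensional torus over $\F_p$. This torus carries a rank one $\ell$-adic sheaf with trace function $\chi$, which is geometrically a Kummer sheaf of the same order as $\chi$. If $\chi\ne1$, let $\mathcal G$ be its direct image under $u\mapsto\frac12(u+u^{-1})$. If $\chi=1$, let $\mathcal G$ be the Kummer sheaf with trace function $\ls{x^2-1}p$.

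In both cases $\mathcal G$ is a tame middle extension on $\mathbb A^1$, pure of weight $0$. It is geometrically irreducible; in the first case this holds because $\chi^2\ne1$. Its finite singularities are $\pm1$. At each of them $\mathcal G/\mathcal G^I$ is the quadratic character $\kappa$ of the inertia group $I$. At $\infty$ the quadratic character does not occur.

We use the following result of Katz [K3, \S3.3 and \S5.1]. Middle convolution with the quadratic Kummer sheaf $\mathcal L_\kappa$ preserves the class of geometrically irreducible tame middle extensions having at least two finite singularities. It preserves the set of these singularities, and at each of them it replaces $\mathcal G/\mathcal G^I$ by $(\mathcal G/\mathcal G^I)\otimes\kappa$.

Since $\kappa$ does not occur at $\infty$, the stalk of the convolution at $t\ne\pm1$ is $H^1_c(\mathbb A^1_{\overline\F_p},\mathcal G\otimes\mathcal L_{\kappa(t-x)})$. It has dimension $2$ by the Euler--Poincar\'e formula and is pure of weight $1$ by [D]. Its Frobenius trace is $\eps\ls{-2}p\phi_\chi(t)$. After a constant twist we obtain a lisse sheaf $\mathcal F_\chi$ on $\mathbb A^1\setminus\{\pm1\}$ of rank $2$ and weight $0$, with trace function $\theta_\chi$. It is tame and geometrically irreducible, and its local monodromy at $\pm1$ is unipotent and nontrivial.

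The determinant of $\mathcal F_\chi$ is tame and unramified on $\mathbb A^1$, hence geometrically trivial. A matrix with two eigenvalues of modulus $1$ and nonzero real trace has determinant $1$. By (3.2), $\theta_\chi$ does not vanish identically on $U$, so the determinant is trivial. An irreducible subgroup of $SL_2$ containing a nontrivial unipotent element is Zariski dense. So the geometric and arithmetic monodromy groups are both $SL_2$.

Suppose that $\mathcal F_\chi\cong\mathcal F_{\chi'}\otimes\mathcal L$ geometrically, with $\mathcal L$ of rank one. Then $\mathcal L$ is tame and unramified at $\pm1$, hence geometrically trivial. Thus $\theta_\chi$ and $\theta_{\chi'}$ are proportional on $U$, and (3.2) forces $\chi=\chi'$. By the Goursat--Kolchin--Ribet criterion [K1, Proposition 1.8.2], both monodromy groups of $\bigoplus_\chi\mathcal F_\chi$ are therefore $\prod_\chi SL_2$.

Hence $\bigotimes_i\mathcal F_{\chi_i}$ is the sum of a trivial sheaf of rank $\E\prod_i\Theta_{\chi_i}$ and a tame sheaf of rank at most $2^j$ with no geometrically trivial constituent. Our curve has Euler characteristic $-1$. So the second summand has only $H^1_c$, of dimension equal to its rank. By Deligne's theorem [D], the sum of its traces over $U$ has absolute value at most $2^j\sqrt p$. Divide by $p-2$.\done

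\st{Lemma 3.4} \emph{There is an absolute constant $K$ with the following property. Let $y_\chi$ be real numbers, let $\sigma^2=\sum y_\chi^2$, and let $B\ge\max(1,\sum|y_\chi|)$. If $Y=\sum y_\chi\theta_\chi$ takes integer values on $U$ and $(2B)^{K(1+\sigma^2)}\le p$, then $\sigma^2\le80B^4p^{-1/2}$.}

\pf Put $Z=\sum y_\chi\Theta_\chi$. By Lemma 3.3,
\[
|\E_{t\in U}Y(t)^j-\E Z^j|\le2(2B)^jp^{-1/2}.\tag{3.3}
\]
The odd moments of $\Theta_\chi$ vanish. Its even moments are the Catalan numbers, which do not exceed the moments of a standard Gaussian. So $\E Z^2=\sigma^2$ and $\E Z^{2m}\le(2m-1)!!\,\sigma^{2m}$.

We have $e^{2\pi iY}=1$ on $U$. Taylor's formula with remainder of order $2m$, together with (3.3), gives
\[
|1-\E e^{2\pi iZ}|\le\frac{2(2\pi^2\sigma^2)^m}{m!}+2e^{4\pi}B^{2m}p^{-1/2}.
\]
Take $m=[K(1+\sigma^2)/8]$. Then $B^{2m}\le p^{1/4}$ and $p\ge2^K$, so the right side tends to $0$ uniformly as $K\to\infty$. On the other hand, $\Theta_\chi$ has a density and variance $1$. So for an absolute constant $c>0$,
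\[
|\E e^{2\pi iZ}|\le\prod_\chi e^{-c\min(y_\chi^2,1)}\le e^{-c\min(\sigma^2,1)}.
\]
Thus $\sigma^2\le\frac16$ if $K$ is large enough. Finally $Y^2\le Y^4$ on $U$, so (3.3) gives
\[
\sigma^2\le3\sigma^4+40B^4p^{-1/2}\le\tfrac12\sigma^2+40B^4p^{-1/2}.
\]
The bound follows.\done

\section*{4. The coefficients of a small combination}

Fix $k\ge1$. The constant $\delta_k$ will be chosen in the proof of Lemma 4.2. Put $C=\delta_k(\log p)^{1/6}$. We take $p$ large in terms of $k$ and $\delta_k$; in particular $C\ge1$. Implied constants depend on $k$ only.

In Lemmas 4.1--5.2, $f$ is a function satisfying (1.4), with $|N|=k$. We take $0<a_n<p$ for $n\in N$, and put $a_n=0$ for the other $n$ with $1\le n\le h$. Write
\[
f=c_0+(p+1)\sum_{\chi\in\Xi}c_\chi\Phi_\chi,\tag{4.1}
\]
so that $f=c_0+\sum c_\chi\phi_\chi$ on $U$. The coefficients are real, and Lemma 3.2(i) gives $|c_0|\le C\sqrt p$ and $\sum c_\chi^2\le C^2$.

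For $n\in N$ let $\chi_n=\omega^{h-n}|T_1$. Since $\nu_t\equiv1\pmod p$, Lemma 2.2(iii) gives
\[
A(f)\equiv a_0A(1)+\sum_{n\in N}a_nA(\Phi_{\chi_n})\pmod\fp.\tag{4.2}
\]
Finally put $M=\exp\big((k+22)C\sqrt{\log p}\big)$. Note that $M=p^{o(1)}$.

\st{Lemma 4.1} \emph{We have $\sum_\chi|c_\chi|\le M$.}

\pf Let $v_x\in\F_p^X$ be row $x$ of $A(f)$ modulo $p$, and let $V$ be the span of these rows. By (4.2) and Lemma 3.1, $\dim V\le k(p+1)+1$. Hence $2|V|^{1/2}\le p^{kp}$. The group $\Gamma$ acts on $V$ by permuting coordinates, and $\gamma v_x=v_{\gamma x}$.

Write $e(z)=e^{2\pi iz/p}$, and define
\[
\mu(\xi)=\E_{y\in X}e(\xi_y)\quad(\xi\in V),\qquad\lambda=\E_{x\in X}e(f(x\cdot y)),\qquad l=\lceil p\sqrt{\log p}/C\rceil.
\]
The number $\lambda$ does not depend on $y$, and $|\lambda|\ge\cos(2\pi C/\sqrt p)\ge e^{-20C^2/p}$. So
\[
\tfrac12|\lambda|^l\ge\exp(-21C\sqrt{\log p}).\tag{4.3}
\]
Let $\Omega=\{\xi\in V:|\mu(\xi)|\ge\frac12|\lambda|^l\}$. This set is $\Gamma$-invariant.

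\smallskip
\emph{Step 1: a random walk stays in $\Omega$.} The function $x\mapsto\mu(\xi+v_x)$ is the image of $y\mapsto e(\xi_y)$ under the matrix $|X|^{-1}A(e(f))$. This matrix acts as $\lambda$ on the constants. By Lemma 3.2(i), its eigenvalue on each $V_\chi$ has squared modulus at most $(1-|\lambda|^2)/(p-1)$. Therefore
\[
\E_x\mu(\xi+v_x)=\lambda\mu(\xi),\qquad\E_x|\mu(\xi+v_x)-\lambda\mu(\xi)|^2\le\frac{1-|\lambda|^2}{p-1}.
\]
Choose $x_1,x_2,\dots$ independently and uniformly in $X$, and let $\xi^{(j)}=v_{x_1}+\dots+v_{x_j}$. Then $Z_j=\lambda^{-j}\mu(\xi^{(j)})$ is a martingale with $Z_0=1$. By (4.3),
\[
\E|Z_l-1|^2\le\frac{1-|\lambda|^2}{p-1}\sum_{j=1}^l|\lambda|^{-2j}=\frac{|\lambda|^{-2l}-1}{p-1}\le\frac18.
\]
By Doob's maximal inequality, with probability at least $\frac12$ we have $|Z_j-1|<\frac12$ for all $j\le l$. In that event $\xi^{(1)},\dots,\xi^{(l)}$ all lie in $\Omega$.

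\smallskip
\emph{Step 2: two invariant vectors.} Define unitary operators on $\ell^2(V)$ by
\[
(\mathsf S_x\Psi)(\xi)=\Psi(\xi-v_x),\qquad(\mathsf D_y\Psi)(\xi)=e(\xi_y)\Psi(\xi).
\]
They satisfy
\[
\mathsf D_y\mathsf S_x=e(f(x\cdot y))\,\mathsf S_x\mathsf D_y.\tag{4.4}
\]
Let $\mathsf S=\E_x\mathsf S_x$ and $\mathsf D=\E_y\mathsf D_y$. Thus $\mathsf D$ is multiplication by $\mu$.

The functions $\Psi_j=(\mathbf 1_\Omega\mathsf S)^j\mathbf 1_{\{0\}}$ are $\Gamma$-invariant. Step 1 says that $\sum_\xi\Psi_l(\xi)\ge\frac12$, so $\|\Psi_l\|_2\ge\frac12|V|^{-1/2}\ge p^{-kp}$. As $\|\Psi_0\|_2=1$, some $j<l$ satisfies
\[
\|\Psi_{j+1}\|_2\ge p^{-kp/l}\|\Psi_j\|_2\ge\exp(-kC\sqrt{\log p})\|\Psi_j\|_2.
\]
Put $\Psi=\Psi_j/\|\Psi_j\|_2$ and $\eta=\|\mathsf D\mathsf S\Psi\|_2$. By (4.3) and the definition of $\Omega$,
\[
\exp\big(-(k+21)C\sqrt{\log p}\big)\le\eta\le1.\tag{4.5}
\]
Let $\Psi'=\eta^{-1}\mathsf D\mathsf S\Psi$. Both $\Psi$ and $\Psi'$ are $\Gamma$-invariant unit vectors.

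\smallskip
\emph{Step 3: the commutator.} By invariance there are functions $F_1,F_2$ on $\F_p$ with
\[
F_1(x\cdot y)=\langle\mathsf S_x\Psi,\mathsf D_y^*\Psi'\rangle,\qquad F_2(x\cdot y)=\langle\mathsf D_y\Psi,\mathsf S_x^*\Psi'\rangle.
\]
By Lemma 3.2(iii), $\|F_1\|_A\le1$ and $\|F_2\|_A\le1$. The mean of $F_1(x\cdot y)$ is $\eta$, so $F_1=\eta+O(p^{-1/2})$ on $U$ by Lemma 3.2(ii). Also $|F_1|\le1$ everywhere. Now (4.4) and $1-e(-f)=2\pi if/p+O(C^2/p)$ give
\[
F_1-F_2=(1-e(-f))F_1=\frac{2\pi i\eta}pf+R,
\]
where $R\ll C^2/p$ on $U$ and $R(\pm1)\ll1$. The pairs with $x\cdot y=\pm1$ form a proportion $2/|X|$ of all pairs. So Lemma 3.2(i) gives $\|R\|_A\ll C^2$. Since $\|f\|_A=(p+1)\sum|c_\chi|$, we get $\sum|c_\chi|\ll C^2/\eta$. Now apply (4.5).\done

\st{Lemma 4.2} \emph{There is a set $\Sigma\subset\Xi$ with $|\Sigma|\ll p^{1/50}$ and $\sum_{\chi\notin\Sigma}c_\chi^2\le p^{-1/6}$.}

\pf Take $\Sigma=\{\chi:|c_\chi|\ge p^{-1/5}\}$ and $J=|\Sigma|$. By Lemma 4.1, $\sum_{\chi\notin\Sigma}c_\chi^2\le Mp^{-1/5}\le p^{-1/6}$ and $J\le Mp^{1/5}$. It remains to improve the bound for $J$.

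For $s\in U$ put $\theta(s)=(\theta_\chi(s))_{\chi\in\Sigma}\in\mathbb R^J$. Let $m=50k$. Suppose that integers $w_s$ $(s\in U)$ satisfy
\[
\sum_s|w_s|\le2m,\qquad\sum_sw_s=0,\qquad\sum_sw_sP_n(s)\equiv0\pmod p\quad(n\in N).\tag{4.6}
\]
We claim that
\[
\Big\|\sum_sw_s\theta(s)\Big\|_2\le1.\tag{4.7}
\]
By (4.2) and Lemmas 3.1 and 2.2(iii), the integer matrix $\sum_sw_sA_sA(f)$ is divisible by $p$. By (4.1), its entry at a pair with $x\cdot y=t\in U$ is
\[
p\sum_{\chi\in\Xi}y_\chi\theta_\chi(t),\qquad\text{where}\quad y_\chi=c_\chi\sum_sw_s\theta_\chi(s).
\]
So $\sum y_\chi\theta_\chi$ takes integer values on $U$. As $|y_\chi|\le4m|c_\chi|$, in Lemma 3.4 we have $\sigma\le4mC$ and may take $B=4mM$. Then
\[
K(1+\sigma^2)\log(2B)\ll C^3\sqrt{\log p}=\delta_k^3\log p.
\]
We fix $\delta_k$ so small that the left side is at most $\log p$. Lemma 3.4 now gives $\sum y_\chi^2\le80B^4p^{-1/2}\le p^{-2/5}$, and (4.7) follows from the definition of $\Sigma$.

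By Lemma 3.3, every unit vector $z\in\mathbb R^J$ satisfies $\E_{s\in U}\langle z,\theta(s)\rangle^2\ge1-8Jp^{-1/2}\ge\frac12$. So the mean squared distance from $\theta(s)$ to a subspace of codimension at least $3$ is at least $\frac32$. We may assume $J\ge m+2$. We can then choose $s_1,\dots,s_{J-2}\in U$ so that each $\theta(s_i)$ has distance greater than $1$ from the span of the earlier ones.

Every nontrivial integer combination of the $\theta(s_i)$ has norm greater than $1$, as one sees from its last nonzero coefficient. Since (4.6) implies (4.7), distinct $m$-element subsets $I$ of $\{s_1,\dots,s_{J-2}\}$ give distinct vectors $(\sum_{s\in I}P_n(s))_{n\in N}\in\F_p^k$. Hence $\binom{J-2}m\le p^k$, and $J\ll p^{1/50}$.\done

\section*{5. Classification of the congruences}

We identify a function $g$ on $T_\eps$ with the element $\sum_ug(u)\langle u\rangle$ of the group ring of $\F_{p^2}^*$, so that products are convolutions. For an element $g$ with integer coefficients put $\hat g(j)=\sum_ug(u)u^j\in\F_{p^2}$. For each $j$ the map $g\mapsto\hat g(j)$ is a ring homomorphism.

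Suppose that $b\in\Z$, that $g_\eps:T_\eps\to\Z$ are invariant under $u\mapsto u^{-1}$, and that
\[
f(t)=b+\frac12\sum_{\eps=\pm1}\sum_{u\in T_\eps}g_\eps(u)L_t(u)\qquad(t\in\F_p).\tag{5.1}
\]
Comparing coefficients of $P_{h-j}$ by Lemma 2.1, we then have
\[
\hat g_1(j)+\hat g_{-1}(j)=a_{h-j}\quad\text{in }\F_{p^2}\qquad(0<j<h).\tag{5.2}
\]

\st{Lemma 5.1} \emph{Let $W=[p^{1/40}]$. There are an integer $b$ with $|b|\le C\sqrt p$ and functions $G_\eps:T_\eps\to\Z$, invariant under $u\mapsto u^{-1}$, such that:}

(i) \emph{{\rm(5.1)} holds with $G_\eps$ in place of $g_\eps$;}

(ii) \emph{$G_\eps(u)\ll M$ for $u\ne\pm1$, and $G_\eps(\pm1)\ll WM$;}

(iii) \emph{$G_\eps$ is a linear combination of at most $W$ characters of $T_\eps$.}

\pf Define
\[
b=\frac1p\sum_tf(t),\qquad g(x)=\frac1p\Big(a_h+\sum_t\Ls{x-2t}pf(t)\Big).
\]
A polynomial of degree less than $p-1$ sums to zero over $\F_p$. The polynomial $(x-2t)^hP_h(t)$ has degree $p-1$ in $t$ and leading coefficient $(-1)^h\binom{p-1}h\equiv1$, so it sums to $-1$. Hence $b$ and $g(x)$ are integers. By (2.2), $f(t)=b+\sum_xg(x)\ls{x-2t}p$. So (5.1) holds with $g_\eps(u)=g(u+u^{-1})$.

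The function $f-c_0-\sum c_\chi\phi_\chi$ vanishes on $U$ and equals $\frac p{p+1}(f(\pm1)-c_0)\ll C\sqrt p$ at $\pm1$. Therefore (2.2) and Lemma 4.1 show that $g\ll M$ everywhere, and that
\[
g_\eps(u)=c-\eps\sum_{\chi\in\Xi_\eps}c_\chi\big(\chi(u)+\bar\chi(u)\big)+O(Cp^{-1/2})\qquad(u\ne\pm1)
\]
with a constant $c\ll M$. By Lemma 4.2 we may thus write $g_\eps=Q_\eps+R_\eps$, where $\sum_u|R_\eps(u)|^2\ll p^{5/6}$ and $Q_\eps$ is a combination of $O(p^{1/50})$ characters whose coefficients have $\ell^1$ norm $O(M)$.

Let $\gamma_\eps$ generate $T_\eps$. Evaluate the $2^{W+1}$ polynomials of degree at most $W$ with coefficients $0$ and $1$ at the points $\bar\chi(\gamma_\eps)$, for the characters $\chi$ occurring in $Q_\eps$. Since $p^{1/50}\log p=o(W)$, the pigeonhole principle gives two polynomials whose values differ by at most $1/p$ at all these points. Divide their difference by its lowest term. We obtain
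\[
\Lambda_\eps=\sum_{i=0}^Wl_i\langle\gamma_\eps^i\rangle,\qquad l_0=1,\quad l_i\in\{0,\pm1\},
\]
such that $\Lambda_\eps Q_\eps\ll M/p$ at every point. Put $E_\eps=\Lambda_\eps g_\eps$. Then $\sum_uE_\eps(u)^2\ll W^2p^{5/6}$. As $E_\eps$ has integer values, its support has $O(W^2p^{5/6})$ elements.

Now consider
\[
E=\Lambda_1\Lambda_{-1}(g_1+g_{-1})=\Lambda_{-1}E_1+\Lambda_1E_{-1}.
\]
Its support has $O(W^3p^{5/6})=o(p)$ elements. By (5.2), $\hat E(j)=0$ for all but at most $k$ of the $j$ with $0<j<h$, and hence for $\gg p$ consecutive $j$. By Vandermonde's determinant, $p$ divides all coefficients of $E$. These coefficients are $O(W^2M)=o(p)$, so $E=0$.

Let $z_\eps$ be the part of $E_{-\eps}$ supported on $\{\pm1\}$, and put $G_\eps=g_\eps+z_\eps$. Then (ii) holds. For $0<i\le W$ we have $\gamma_{-\eps}^i\notin T_\eps$. So the part of $E$ supported on $T_\eps$ is $E_\eps+\Lambda_\eps z_\eps$, and therefore $\Lambda_\eps G_\eps=0$. Every character $\chi$ occurring in $G_\eps$ thus satisfies $\sum_il_i\bar\chi(\gamma_\eps)^i=0$, which proves (iii).

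Finally,
\[
\Lambda_1\Lambda_{-1}(z_1+z_{-1})=\Lambda_1\Lambda_{-1}(G_1+G_{-1})-E=0.
\]
The part of the left side supported on $\{\pm1\}$ is $z_1+z_{-1}$. So $z_1+z_{-1}=0$, which proves (i).\done

\medskip
Write $G_\eps=\sum_{\chi\in S_\eps}b_\chi\chi$ with all $b_\chi\ne0$. Thus
\[
b_\chi=b_{\bar\chi}=\frac1{p-\eps}\sum_uG_\eps(u)\chi(u).
\]
Since $G_\eps$ has integer values, $S_\eps$ is stable under Galois conjugation, and $\chi\mapsto b_\chi$ commutes with it.

\st{Lemma 5.2} \emph{We have $|S_\eps|\ll1$ and $b_\chi\ll M$. There is a positive integer $q\ll1$ such that all $qb_\chi$ are algebraic integers. For $0<j<h$, we have $h-j\in N$ if and only if $\omega^j|T_\eps\in S_\eps$ for some $\eps$.}

\pf A character of order $d$ has at least $\sqrt{d/2}$ conjugates. So every character in $S_\eps$ has order at most $2W^2$. This excludes $\omega^{\pm h}|T_{-1}$, whose order is at least $\frac{p+1}2$. Hence each nonreal character in $S_\eps$ is $\omega^{\pm j}|T_\eps$ with $0<j<h$.

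No such $j$ occurs for both values of $\eps$. Otherwise, if $d$ and $d'$ are the two orders, we would have $p-1\mid jd$ and $p+1\mid jd'$. Then $\frac{p^2-1}2$ would divide $jdd'$, whereas $0<jdd'\le2pW^4$.

The numbers $b_\chi$ are $\fp$-integral. For $\chi=\omega^j|T_\eps$ we have $b_\chi\equiv-\eps\hat G_\eps(j)\pmod\fp$ if $\chi\in S_\eps$, and $\hat G_\eps(j)=0$ if $\chi\notin S_\eps$. So (5.2), applied to $G_\eps$, gives
\[
a_{h-j}\equiv\begin{cases}-\eps b_\chi\pmod\fp&\text{if }\chi=\omega^j|T_\eps\in S_\eps,\\ 0\pmod\fp&\text{if there is no such }\eps\end{cases}\qquad(0<j<h).\tag{5.3}
\]
In particular $b_\chi$ is a $\fp$-unit for at most $2k+2$ characters $\chi\in S_\eps$.

Suppose that $s=|S_\eps|>0$, and consider the Hankel determinant
\[
H=\det\big(G_\eps(\gamma_\eps^{i+i'})\big)_{0\le i,i'<s}.
\]
It equals $\prod_{\chi\in S_\eps}b_\chi$ times the square of the Vandermonde determinant of the distinct roots of unity $\chi(\gamma_\eps)$. So $H$ is a nonzero integer whose $p$-adic valuation is at least $s-2k-2$. By Lemma 5.1, $|H|\le(s\max|G_\eps|)^s\le p^{s/2}$. Hence $s\le4k+4$.

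It follows that the least common multiple $q$ of the orders of the characters in $S_1$ and $S_{-1}$ is $O(1)$. The function $G_\eps$ is constant on the cosets of the subgroup of $q$th powers. So $qb_\chi$ is an algebraic integer. Each coset contains an element other than $\pm1$, so $\max|G_\eps|\ll M$ and $b_\chi\ll M$. The bound for $H$ now improves to $0<|H|\le p^{o(1)}<p$. Therefore every $b_\chi$ is a $\fp$-unit, and the last assertion follows from (5.3).\done

\st{Theorem 5.1} \emph{For every $k\ge1$ there are constants $\delta_k>0$ and $p_k$ with the following property. Let $p>p_k$ be a prime, and let $N$ be a $k$-element subset of $\{1,\dots,\frac{p-1}2\}$. Then the following are equivalent.}

(a) \emph{$N=\bigcup_{d\in\mathcal D}N_d$ for a set $\mathcal D$ of integers $d\ge2$ with $p\equiv\pm1\pmod d$.}

(b) \emph{For every $t\in\F_p$, the sum $\sum_{n\in N}P_n(t)$ is congruent modulo $p$ to an integer of absolute value at most $2k\sqrt p$.}

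(c) \emph{There are integers $a_0$ and $a_n\not\equiv0\pmod p$ $(n\in N)$ and a function $f:\F_p\to\Z$ satisfying {\rm(1.4)}.}

\noindent\emph{Moreover, every $f$ as in {\rm(c)} has the form}
\[
f(t)=b+\sum_{d\in\mathcal D}\Tr_{K_d/\Q}\big(\beta_d\tau_d(t)\big),
\]
\emph{where $b\in\Z$ and the $\beta_d\in K_d$ are nonzero, with denominators bounded in terms of $k$.}

\pf Assume (a). Then $[K_d:\Q]=|N_d|\le k$, so the $d\in\mathcal D$ are bounded in terms of $k$. For large $p$ the sets $N_d$ are therefore disjoint, and (b) follows from Theorem 2.1. Clearly (b) implies (c) for large $p$.

Assume (c). By Lemma 5.1(i),
\[
f(t)=b-\frac12\sum_{\eps=\pm1}\eps\sum_{\chi\in S_\eps}b_\chi\phi_\chi(t).\tag{5.4}
\]
We first show that the quadratic characters do not occur. Let $r_\eps$ be the coefficient of $\rho_\eps$ in $G_\eps$. By Lemma 5.2, $r_\eps\in q^{-1}\Z$. Put $t=1$ and $t=-1$ in (5.4). By (2.1) and Lemmas 2.2(i) and 5.2,
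\[
f(\pm1)-b=\frac p2(r_1\mp r_{-1})+O(M).
\]
The left side is $O(C\sqrt p)$. Hence $r_1=r_{-1}=0$.

By Lemma 2.2(i), the trivial characters contribute $\beta_2\tau_2(t)$ to (5.4), where $2q\beta_2\in\Z$ and $\beta_2\ll M$. Comparing coefficients of $P_h$ gives $\beta_2\equiv a_h\pmod p$. So $\beta_2\ne0$ exactly when $h\in N$. In that case we put $2$ in $\mathcal D$; note that $N_2=\{h\}$.

The nonreal characters in $S_\eps$ fall into Galois orbits. Each orbit consists of all $\chi$ such that $\rho\chi$ has a given order $d\ge3$ dividing $p-\eps$. We put these $d$ in $\mathcal D$. With $\psi$ as in the definition of $\tau_d$, the orbit contributes $\Tr_{K_d/\Q}(\beta_d\tau_d(t))$ to (5.4), where $\beta_d=-\eps b_{\rho\psi}\in K_d$. By the proof of Theorem 2.1, the orbit consists of the characters $\omega^{\pm j}|T_\eps$ with $h-j\in N_d$. Lemma 5.2 now shows that $N=\bigcup_{d\in\mathcal D}N_d$. This proves (a) and the formula for $f$.\done

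\st{Corollary 5.1} \emph{For every sufficiently large prime $p$ and every $n$ with $0\le n<p$, the following are equivalent.}

(i) \emph{One of $n$ and $p-1-n$ belongs to $\{0,[p/6],[p/4],[p/3],[p/2]\}$.}

(ii) \emph{For each $t\in\F_p$ there is an elliptic curve over $\F_p$ whose trace of Frobenius is congruent to $P_n(t)$ modulo $p$.}

(iii) \emph{For each $t\in\F_p$ there is a polynomial $F_t\in\F_p[x]$ of degree at most $\delta_1(\log p)^{1/6}$ with}
\[
P_n(t)\equiv-\sum_{x=0}^{p-1}\Ls{F_t(x)}p\pmod p.
\]

(iv) \emph{For each $t\in\F_p$, the value $P_n(t)$ is congruent modulo $p$ to an integer of absolute value at most $\delta_1\sqrt p\,(\log p)^{1/6}$.}

\pf By Lemma 2.1 we may assume $n\le h$. The set $N_d$ has one element exactly for $d=2,3,4,6$, and $p\equiv\pm1\pmod d$ always holds for these $d$.

If (i) holds, Theorem 2.1 (or $P_0=1$) shows that each $P_n(t)$ is congruent to an integer in $[-2\sqrt p,2\sqrt p]$. Every such integer is the trace of an elliptic curve over $\F_p$ by Deuring's theorem [De]. This gives (ii), and (ii) gives (iii) with cubic $F_t$.

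By Weil's bound, the sum in (iii) has absolute value at most $\sqrt p\deg F_t$, unless $F_t$ is a constant times a square. In that case the sum is $0$ or is congruent to plus or minus the number of roots of $F_t$. So (iii) implies (iv). Finally, (iv) implies (i) by Theorem 5.1 with $k=1$. This also proves (1.6).\done

\st{Remark 5.1} Some lower bound on $p$ is necessary, since for $p\le17$ every residue class meets $[-2\sqrt p,2\sqrt p]$. Our constants $p_k$ are effective but very large, and we have not determined the exceptional small primes. We do not claim that the factor $(\log p)^{1/6}$ is best possible. It would be interesting to replace it by a positive power of $p$.

\end{document}
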